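\documentclass[10pt,twocolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\DeclareMathOperator{\tr}{Tr}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bI}{\mathbf{I}_N}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bSig}{\boldsymbol{\Sigma}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\asto}{\xrightarrow{\mathrm{a.s.}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
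\newtheorem{definition}{Definition}

\begin{document}

\title{A short proof of the large-dimensional equivalent of regularized Maronna's M-estimators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Regularized Maronna's M-estimators of covariance are studied when the dimension and the sample size grow proportionally. Auguin, Morales-Jimenez, McKay and Couillet showed that these implicitly defined matrices approach an explicit linear shrinkage estimator in spectral norm, uniformly in the regularization parameter. We give a short proof of their theorem. It rests on an elementary deterministic inequality, which bounds the distance from any positive definite matrix to the estimator by the residual of that matrix in the estimating equation. It then suffices to substitute the claimed equivalent into the equation. The same inequality identifies the limiting constant and shows that it exists, is unique and is continuous. The only results quoted are a moment bound for quadratic forms and the boundedness of the sample covariance matrix. The argument also covers data with random outliers, and it needs no upper bound on the influence function.
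\end{abstract}

\section{Introduction}
\label{sec:intro}

Estimating a covariance matrix from $n$ samples of dimension $N$ is difficult when some samples are atypical, and also when $n$ is not much larger than $N$. Maronna's M-estimators \cite{maronna} address the first difficulty by reweighting the terms of the sample covariance matrix (SCM). Linear shrinkage \cite{ledoit} addresses the second by adding a multiple of the identity. The regularized M-estimators of Ollila and Tyler \cite{ollila} do both. Their weights depend on the estimator itself, hence on all the samples, so random matrix results do not apply to them directly.

A series of works \cite{cps14,cps15,cm14,morales} has shown that, for large and comparable $N$ and $n$, robust estimators can be replaced by matrices with explicit weights. For the regularized Maronna class this is the main theorem of Auguin, Morales-Jimenez, McKay and Couillet \cite[Theorem~2]{auguin}. Their method for tuning the regularization depends on it, and their robustness analysis depends on its extension to contaminated data \cite[Theorem~4]{auguin}.

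In this article, we prove both theorems by one short argument. Write the estimating equation as $\bZ=F(\bZ)$, with solution $\hat\bC_N$ and regularization parameter $\rho$. We first show that, for any data and any $\bZ\succ0$,
\[
\|\bZ-\hat\bC_N\|\le \frac{\|\hat\bC_N\|}{\rho}\,\|F(\bZ)-\bZ\| .
\]
We then take for $\bZ$ the claimed equivalent. Its weights are deterministic, so its residual can be computed from a single resolvent identity. That computation produces an approximate solution of a second equation of Maronna's type, and the same inequality finishes it. The random weights of $\hat\bC_N$ are never examined.

\emph{Notation:} We write $\|\cdot\|$ for the spectral or Euclidean norm, $\tr$ for the trace and $(\cdot)^\dagger$ for the conjugate transpose. For Hermitian matrices, $\bA\preceq\bB$ means that $\bB-\bA$ is positive semidefinite, and $\bA\succ0$ that $\bA$ is positive definite. Almost sure (a.s.) convergence is denoted by $\asto$. Statements of \cite{auguin} are numbered as in its arXiv version.

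\section{Review of regularized M-estimators and of their large-dimensional analysis}
\label{sec:review}

\subsection{Form of the estimators}

Call a function $f:[0,\infty)\to[0,\infty)$ \emph{admissible} if it is continuous and non-increasing, and $x\mapsto xf(x)$ is non-decreasing. Throughout, $u$ is a fixed admissible function and $\phi(x)\triangleq xu(x)$. Every $u$ considered in \cite{auguin} is admissible.

Given $\by_1,\dots,\by_n\in\mathbb{C}^N$ and $\rho\in(0,1]$, the estimator $\hat\bC_N(\rho)$ is the solution $\bZ\succ0$ of
\begin{equation}
\label{eq:estimator}
\bZ=\frac{1-\rho}{n}\sum_{i=1}^n u\Big(\frac1N\by_i^\dagger\bZ^{-1}\by_i\Big)\by_i\by_i^\dagger+\rho\bI .
\end{equation}
Its existence and uniqueness are due to \cite{ollila}, and are recovered in Proposition~\ref{prop:residual} below. We denote the SCM by $\bS_N\triangleq\frac1n\sum_{i=1}^n\by_i\by_i^\dagger$.

\subsection{Earlier proofs}

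The earlier analyses known to us all control the $n$ implicit weights in (\ref{eq:estimator}), in one of three ways.

The first is to bound the extreme weights by comparison with constant weights \cite{cps14,cps15}. The proof in \cite{auguin} is of this kind and follows \cite{cm14}. It rewrites the estimator in leave-one-out form, orders the resulting quadratic forms, and argues by contradiction along subsequences of $\rho$, with a separate case for $\rho\to1$. The limit of the quadratic forms is imported from \cite{cm14}, and the continuity of the limiting constant takes a further computation. Romanov, Kur and Nadler \cite{rkn} give a streamlined, non-asymptotic analysis of the weights. It concerns a fixed regularization parameter and light-tailed data, so it does not contain the theorem of \cite{auguin}.

The second is to check that constant weights nearly solve the equation, and then to control the inverse and the variation of an $n\times n$ random Jacobian. This was done for Tyler's estimator by Zhang, Cheng and Singer \cite{zcs} (with a correction in \cite{rkn}), and for its regularized form by Goes, Lerman and Nadler \cite{gln}.

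The third, due to Louart and Couillet \cite{louart}, treats the weights as the fixed point of a contraction in a suitable semi-metric, and propagates concentration of measure through that fixed point.

We borrow from the second approach the plan of verifying a candidate, and from the third the use of one stability principle for both the random and the deterministic equations. The simplification comes from working with the matrix equation, where stability follows directly from the order $\preceq$.

\section{Regularized M-estimators: Stability and large-dimensional analysis}
\label{sec:main}

\subsection{A residual bound}

The following deterministic result is the core of the proof.

\begin{proposition}
\label{prop:residual}
Let $\rho>0$, let $\bA_1,\dots,\bA_n\succeq0$ be $N\times N$ matrices, and let $f_1,\dots,f_n$ be admissible. The map
\begin{equation}
\label{eq:map}
F(\bZ)\triangleq\frac1n\sum_{i=1}^n f_i\Big(\frac1N\tr\bA_i\bZ^{-1}\Big)\bA_i+\rho\bI
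\end{equation}
has a unique fixed point $\bZ_\star\succ0$, and for every $\bZ\succ0$,
\begin{equation}
\label{eq:residual}
\|\bZ-\bZ_\star\|\le\frac{\|\bZ_\star\|}{\rho}\,\|F(\bZ)-\bZ\| .
\end{equation}
\end{proposition}

The proof is given in Appendix~\ref{app:residual}. Equation (\ref{eq:estimator}) is the case $\bA_i=\by_i\by_i^\dagger$, $f_i=(1-\rho)u$.

\begin{remark}
The proof considers the least $t$ such that $\bZ\preceq t\bZ_\star$. This is the classical way to prove uniqueness for monotone subhomogeneous maps \cite{krasnoselskii,thompson,yates}, and it appears for scatter matrices in \cite{kent,ollila}. What we add is to keep track of the slack left by the term $\rho\bI$, which turns uniqueness into a global error bound.
\end{remark}

\subsection{Asymptotic equivalent for outlier-free data}

Let $\by_i=\bC_N^{1/2}\bx_i$, where $\bC_N\succeq0$ is deterministic, and set $\bX\triangleq[\bx_1,\dots,\bx_n]$.

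\begin{assumption}
\label{ass}
\hfill
\begin{enumerate}[a.]
\item $c_N\triangleq N/n\to c\in(0,\infty)$ as $n\to\infty$.
\item $\|\bC_N\|\le L$ for some constant $L$.
\item The entries of $\bX$ are independent, with mean zero and variance one. For some $\sigma>0$, their absolute moments of order $8+\sigma$ are uniformly bounded.
\end{enumerate}
\end{assumption}

The equivalent is expressed through the following functions, whose dependence on $\rho$ is left implicit.

\begin{definition}
\label{def:v}
For $x\ge0$, let $d(x)$ be the solution $d\ge0$ of
\begin{equation}
\label{eq:d}
d+(1-\rho)\,c\,x\,\phi(d)=x .
\end{equation}
It exists and is unique, since the left-hand side increases continuously and strictly from $0$ to $\infty$. Set
\[
v(x)\triangleq u(d(x)),\qquad w(x)\triangleq\frac{v(x)}{1+(1-\rho)\,c\,x\,v(x)} .
\]
\end{definition}

In \cite{auguin} it is assumed that $\phi_\infty\triangleq\sup\phi<1/c$. In that case $d$ is the inverse of $g(x)=x/(1-(1-\rho)c\phi(x))$, so $v=u\circ g^{-1}$ is the function used there.

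\begin{theorem}
\label{th:clean}
Let Assumption~\ref{ass} hold. For each $\rho\in(0,1]$, the equation
\begin{equation}
\label{eq:gamma}
\gamma=\frac1N\tr\Big[\bC_N\big((1-\rho)w(\gamma)\bC_N+\rho\bI\big)^{-1}\Big]
\end{equation}
has a unique solution $\gamma=\gamma(\rho)\ge0$. It is continuous in $\rho$, and
\begin{equation}
\label{eq:bounds}
\frac{\frac1N\tr\bC_N}{1+u(0)L}\le\gamma(\rho)\le\frac{L}{\rho}.
\end{equation}
Moreover, with $\hat\bS_N(\rho)\triangleq(1-\rho)v(\gamma)\bS_N+\rho\bI$, we have for every compact set $\mathcal I\subset(0,1]$
\[
\sup_{\rho\in\mathcal I}\big\|\hat\bC_N(\rho)-\hat\bS_N(\rho)\big\|\asto0 .
\]
\end{theorem}

The proof is given in Appendix~\ref{app:theorems}.

\begin{remark}
Theorem~\ref{th:clean} contains \cite[Theorem~2]{auguin}, and needs no condition on $\phi_\infty$. It is also assumed in \cite{auguin} that the spectral measure of $\bC_N$ has a limit other than the point mass at zero. Here that hypothesis serves only to keep the lower bound in (\ref{eq:bounds}) away from zero.
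\end{remark}

\begin{remark}
The boundedness of $\gamma$ asserted in \cite{auguin} has to be read on compact subsets of $(0,1]$. Indeed, for $\bC_N=\bI$, equation (\ref{eq:gamma}) reads $(1-\rho)\phi(d(\gamma))+\rho\gamma=1$. Hence $\gamma\ge(1-\phi_\infty)/\rho$, which is unbounded if $\phi_\infty<1$.
\end{remark}

\subsection{Asymptotic equivalent for data with outliers}

Now let $\by_i=\bSig_i^{1/2}\bx_i$, where $\bSig_i=\bC_N$ for the first $(1-\epsilon_n)n$ samples and $\bSig_i=\bD_N$ for the remaining $\epsilon_nn$. The matrix $\bD_N\succeq0$ and the proportion $\epsilon_n\in[0,1]$ are deterministic. The estimator is still defined by (\ref{eq:estimator}).

\begin{theorem}
\label{th:outliers}
Let Assumption~\ref{ass} hold, and let $\|\bD_N\|\le L$. For each $\rho\in(0,1]$, the system
\begin{equation}
\label{eq:system}
\gamma_i=\frac1N\tr\bSig_i\bB^{-1},\quad
\bB=\frac{1-\rho}{n}\sum_{j=1}^n w(\gamma_j)\bSig_j+\rho\bI
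\end{equation}
has a unique solution $\gamma_1,\dots,\gamma_n\ge0$. Each $\gamma_i$ is continuous in $\rho$ and satisfies (\ref{eq:bounds}) with $\bSig_i$ in place of $\bC_N$. Moreover, with
\[
\hat\bS_N(\rho)\triangleq\frac{1-\rho}{n}\sum_{i=1}^n v(\gamma_i)\by_i\by_i^\dagger+\rho\bI ,
\]
we have $\sup_{\rho\in\mathcal I}\|\hat\bC_N(\rho)-\hat\bS_N(\rho)\|\asto0$ for every compact set $\mathcal I\subset(0,1]$.
\end{theorem}

The $\gamma_i$ take one value on the legitimate samples and one on the outliers. These are the constants $\gamma^{\epsilon_n}$ and $\alpha^{\epsilon_n}$ of \cite[Theorem~4]{auguin}, where the convergence is stated for fixed $\rho$. Theorem~\ref{th:clean} is the case $\epsilon_n=0$. The second population costs only an index, so Appendix~\ref{app:theorems} proves the two theorems together.

\section{Discussion and concluding remarks}

We have shown that the large-dimensional equivalents of \cite{auguin} for regularized estimators can be obtained by substitution into the estimating equation. Proposition~\ref{prop:residual} replaces the analysis of extreme weights, the contradiction argument and the case distinction at $\rho=1$. It also replaces the separate proofs of existence, uniqueness and continuity for the limiting constants. No limiting spectral law or deterministic equivalent is quoted, and $u$ need not be differentiable.

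The method does use the regularization, since (\ref{eq:residual}) degenerates as $\rho\to0$. We therefore make no claim about non-regularized estimators, or about the extension to $\rho=0$ mentioned in \cite[Remark~1]{auguin}. Tyler's function $u(x)=1/x$ is excluded here, as it is in \cite{auguin}.

\appendix[Proofs]

\subsection{Proof of Proposition~\ref{prop:residual}}
\label{app:residual}

Let $t\ge1$ and $0\prec\bZ'\preceq t\bZ$. Then $\tr\bA_i\bZ'^{-1}\ge t^{-1}\tr\bA_i\bZ^{-1}$. An admissible $f$ satisfies $f(x')\le f(x/t)\le tf(x)$ whenever $x'\ge x/t$. Therefore
\begin{equation}
\label{eq:key}
\bZ'\preceq t\bZ\ \Longrightarrow\ F(\bZ')\preceq tF(\bZ)-(t-1)\rho\bI .
\end{equation}
With $t=1$, this says that $F$ is monotone. The iterates of $F$ starting from $\rho\bI$ thus increase, and they are bounded by $\frac1n\sum_if_i(0)\bA_i+\rho\bI$. By continuity, their limit $\bZ_\star$ is a fixed point.

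Let $\bZ\succ0$ and $\varepsilon\triangleq\|F(\bZ)-\bZ\|$. Take the least $t\ge1$ with $\bZ\preceq t\bZ_\star$. If $t>1$, there is a unit vector $\be$ with $\be^\dagger\bZ\be=t\,\be^\dagger\bZ_\star\be$, and (\ref{eq:key}) gives
\[
\be^\dagger\bZ\be-\varepsilon\le\be^\dagger F(\bZ)\be\le\be^\dagger\bZ\be-(t-1)\rho .
\]
So $t\le1+\varepsilon/\rho$ in all cases. Likewise, take the least $s\ge1$ with $\bZ_\star\preceq s\bZ$. If $s>1$, there is a unit vector $\be$ with $\be^\dagger\bZ_\star\be=s\,\be^\dagger\bZ\be$, and (\ref{eq:key}) gives
\[
\be^\dagger\bZ_\star\be\le s\,\be^\dagger F(\bZ)\be-(s-1)\rho\le\be^\dagger\bZ_\star\be+s\varepsilon-(s-1)\rho .
\]
So $1/s\ge1-\varepsilon/\rho$ in all cases. Together,
\[
-\frac{\varepsilon}{\rho}\bZ_\star\preceq\bZ-\bZ_\star\preceq\frac{\varepsilon}{\rho}\bZ_\star ,
\]
which implies (\ref{eq:residual}). Uniqueness is the case $\varepsilon=0$. \hfill$\square$

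\subsection{Proof of Theorems~\ref{th:clean} and~\ref{th:outliers}}
\label{app:theorems}

For Theorem~\ref{th:clean}, read $\bSig_i=\bD_N=\bC_N$ and $\gamma_i=\gamma$ throughout.

\subsubsection{The constants $\gamma_i$}

For $x>0$, equation (\ref{eq:d}) reads $d/x+(1-\rho)c\phi(d)=1$, so $d$ is non-decreasing in $x$. It is continuous in $(x,\rho)$, because $0\le d\le x$ and the solution of (\ref{eq:d}) is unique. Since $\phi(d)=d\,v(x)$, equation (\ref{eq:d}) also gives
\begin{equation}
\label{eq:dv}
d(x)=\frac{x}{1+(1-\rho)\,c\,x\,v(x)} .
\end{equation}
Now $v$ is non-increasing, hence so is $w$, and $xw(x)=\phi(d(x))$ is non-decreasing. Thus $w$ is admissible.

Let $G_\rho$ be the map (\ref{eq:map}) with $\bA_i=\bSig_i$ and $f_i=(1-\rho)w$. The system (\ref{eq:system}) says exactly that $G_\rho(\bB)=\bB$, so it has a unique solution by Proposition~\ref{prop:residual}. The bounds (\ref{eq:bounds}) follow from $\rho\bI\preceq\bB\preceq(1+u(0)L)\bI$. Finally, by (\ref{eq:residual}),
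\[
\|\bB(\rho)-\bB(\rho')\|\le\frac{1+u(0)L}{\rho'}\,\big\|G_{\rho'}(\bB(\rho))-G_\rho(\bB(\rho))\big\| ,
\]
which tends to zero as $\rho'\to\rho$. This proves continuity.

\subsubsection{A resolvent identity}

We quote two textbook facts.

\emph{(F1)} \cite[Lemma~B.26]{bs} Let $p\ge2$. Let $\bx\in\mathbb{C}^N$ have independent entries with mean zero, variance one and $2p$-th absolute moments at most $\mu$. Then every deterministic $\bA$ satisfies
\[
\mathbb{E}\,|\bx^\dagger\bA\bx-\tr\bA|^p\le K\,N^{p/2}\|\bA\|^p ,
\]
where $K$ depends only on $p$ and $\mu$.

\emph{(F2)} \cite[Theorem~5.9]{bs} Let $N/n\to c\in(0,\infty)$. Let an $N\times n$ matrix $\bX'$ have independent centered entries bounded by $\delta_n\sqrt n$, where $\delta_n\to0$. Suppose that their variances tend to one uniformly, and that their third absolute moments are uniformly bounded. Then $\mathbb{P}\big(\frac1n\|\bX'\|^2\ge(1+\sqrt c)^2+1\big)=O(n^{-2})$.

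The usual truncation turns (F2) into
\begin{equation}
\label{eq:norm}
\limsup_n\|\bS_N\|\le2L\limsup_n\tfrac1n\|\bX\|^2<\infty\quad\text{a.s.}
\end{equation}
Indeed, some entry of $\bX$ exceeds $n^{2/5}$ in modulus with probability $O(n^{-6/5})$, which is summable. The entries truncated at that level have means $O(n^{-14/5})$, so centering them changes the norm by $o(1)$, and (F2) then applies.

Fix a compact set $\mathcal I\subset(0,1]$. For $\theta=(\rho,a,a',b,b')$ in $\Theta\triangleq\mathcal I\times[0,u(0)]^4$, let $a_i=a$ on the legitimate samples and $a_i=a'$ on the outliers, and define
\begin{gather*}
\bQ\triangleq\Big(\frac1n\sum_{j=1}^na_j\by_j\by_j^\dagger+\rho\bI\Big)^{-1},\\
\bP\triangleq(b\,\bC_N+b'\bD_N+\rho\bI)^{-1},\\
q_i\triangleq\frac1N\by_i^\dagger\bQ\by_i,\qquad \kappa_i\triangleq1-c_Na_iq_i .
\end{gather*}

\begin{lemma}
\label{lem:quad}
We have $0<\kappa_i\le1$. Almost surely,
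\begin{equation}
\label{eq:quad}
\frac1N\by_i^\dagger\bM\bQ\by_i=\kappa_i\,\frac1N\tr\bM\bQ\bSig_i+o(1),
\end{equation}
uniformly in $i\le n$, $\theta\in\Theta$ and $\bM\in\{\bI,\bP\bC_N,\bP\bD_N\}$.
\end{lemma}

\begin{proof}
Define $\bQ_i$ like $\bQ$, without the term $j=i$. Then $\bQ_i-\bQ=\frac{a_i}{n}\bQ_i\by_i\by_i^\dagger\bQ$. Multiplying by $\by_i$ gives $\bQ\by_i=\kappa_i\bQ_i\by_i$, and hence $\kappa_i=(1+\frac{a_i}{n}\by_i^\dagger\bQ_i\by_i)^{-1}\in(0,1]$. The matrices $\bM$, $\bQ$, $\bQ_i$ and $\bSig_i$ have uniformly bounded norms, and $\bQ_i-\bQ$ has rank at most one, so $\tr\bM(\bQ_i-\bQ)\bSig_i=O(1)$. It is therefore enough to show that
\[
\Delta_n(\theta)\triangleq\max_{i,\bM}\frac1N\big|\by_i^\dagger\bM\bQ_i\by_i-\tr\bM\bQ_i\bSig_i\big|
\]
tends to zero uniformly on $\Theta$, a.s.

For fixed $\theta$, the matrix $\bSig_i^{1/2}\bM\bQ_i\bSig_i^{1/2}$ is independent of $\bx_i$. By (F1) with $p=4+\sigma/2$,
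\[
\mathbb{E}\,\Delta_n(\theta)^p=O(nN^{-p/2})=O(n^{-1-\sigma/4}),
\]
which is summable. So, a.s., $\Delta_n\to0$ on a countable dense subset of $\Theta$. In addition, the $\Delta_n$ are a.s.\ Lipschitz in $\theta$ with a constant independent of $n$. This follows from $\bA^{-1}-\bA'^{-1}=\bA^{-1}(\bA'-\bA)\bA'^{-1}$, the bound $\|\by_i\|^2\le n\|\bS_N\|$ and (\ref{eq:norm}). As $\Theta$ is compact, the convergence is uniform.
\end{proof}

\subsubsection{Convergence}

We work on the almost sure event where (\ref{eq:norm}) and Lemma~\ref{lem:quad} hold. Every $o(1)$ below is uniform in $\rho\in\mathcal I$ and in the sample index. Take $a_i=(1-\rho)v(\gamma_i)$, so that $\bQ^{-1}=\hat\bS_N(\rho)$, and set
\[
\tilde\bB\triangleq\frac1n\sum_{i=1}^na_i\kappa_i\bSig_i+\rho\bI,\qquad
\tilde\gamma_i\triangleq\frac1N\tr\bSig_i\tilde\bB^{-1}\le\frac L\rho .
\]
The matrix $\tilde\bB^{-1}$ is of the form $\bP$, with random $b,b'\in[0,u(0)]$. Since Lemma~\ref{lem:quad} is uniform in $\theta$, it applies to $\bM=\tilde\bB^{-1}\bSig_j$.

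\emph{Step 1: the quadratic forms $q_i$.} We use the classical resolvent computation of Silverstein and Bai \cite{sb}. Expanding $\bM=\bM\bQ\hat\bS_N(\rho)$ and applying (\ref{eq:quad}),
\begin{align*}
\frac1N\tr\bM&=\frac1n\sum_{i=1}^n\frac{a_i}{N}\by_i^\dagger\bM\bQ\by_i+\frac{\rho}{N}\tr\bM\bQ\\
&=\frac1N\tr\bM\bQ\tilde\bB+o(1).
\end{align*}
For $\bM=\tilde\bB^{-1}\bSig_j$, this reads $\tilde\gamma_j=\frac1N\tr\bSig_j\bQ+o(1)$. Then (\ref{eq:quad}) with $\bM=\bI$ gives $q_i=\kappa_i\tilde\gamma_i+o(1)$. Combining this with $\kappa_i=1-c_Na_iq_i$ and $c_N\to c$, we obtain
\begin{equation}
\label{eq:kq}
\kappa_i=\frac{1}{1+ca_i\tilde\gamma_i}+o(1),\quad
q_i=\frac{\tilde\gamma_i}{1+ca_i\tilde\gamma_i}+o(1).
\end{equation}

\emph{Step 2: the residual of $\tilde\bB$.} Let $H$ be the map (\ref{eq:map}) with $\bA_i=\bSig_i$ and the admissible functions $f_i(x)=a_i/(1+ca_ix)$. By (\ref{eq:system}), its fixed point is $\bB$. By the first relation in (\ref{eq:kq}), $\|H(\tilde\bB)-\tilde\bB\|=o(1)$. Proposition~\ref{prop:residual} gives $\|\tilde\bB-\bB\|=o(1)$. Both matrices dominate $\rho\bI$, so $\tilde\gamma_i=\gamma_i+o(1)$. The second relation in (\ref{eq:kq}) and (\ref{eq:dv}) now give
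\[
q_i=d(\gamma_i)+o(1).
\]

\emph{Step 3: the residual of $\hat\bS_N(\rho)$.} Let $F(\bZ)$ be the right-hand side of (\ref{eq:estimator}). Then
\[
F(\hat\bS_N(\rho))-\hat\bS_N(\rho)=\frac{1-\rho}{n}\sum_{i=1}^n\big(u(q_i)-u(d(\gamma_i))\big)\by_i\by_i^\dagger .
\]
Since $\|\hat\bC_N(\rho)\|\le1+u(0)\|\bS_N\|$, Proposition~\ref{prop:residual} yields
\begin{multline*}
\big\|\hat\bC_N(\rho)-\hat\bS_N(\rho)\big\|\\
\le\frac{1+u(0)\|\bS_N\|}{\rho}\,\|\bS_N\|\max_{i\le n}\big|u(q_i)-u(d(\gamma_i))\big| .
\end{multline*}
The function $u$ is continuous, monotone and bounded, hence uniformly continuous. By Step~2 and (\ref{eq:norm}), the right-hand side tends to zero uniformly in $\rho\in\mathcal I$. \hfill$\square$

\end{document}
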